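\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Pc}{\Pi^{C_p}}

\begin{document}
\title{A short proof of the classification of Kontsevich-Soibelman operations on periodic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen proved that the Kontsevich-Soibelman operations on the periodic cyclic homology of a dg algebra are scalars in characteristic $0$, and that in characteristic $p$, under a K\"unneth hypothesis, they are generated by the two components of the $p$-fold equivariant cap product. That proof rests on an equivariant comparison of operads between cacti and little disks on a cylinder, and on Cohen's computation of the homology of configuration spaces. We give a proof that needs neither. The generators are found by forgetting one lobe of a cactus and passing to $p$-fold covers, and the cap product is recognized from its symmetry.
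\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a short proof of the main theorem of \cite{Che3}, which describes the endomorphisms of periodic cyclic homology that come from the action of Hochschild cochains on Hochschild chains.

\subsection{Context}
Let $\A$ be a unital dg algebra over a commutative ring $R$, graded by $\mathbb{Z}$ or $\mathbb{Z}/2$. Write $V=CC^*(\A)$ and $M=CC_*(\A)$. Extending Deligne's conjecture, Kontsevich and Soibelman \cite{KS} let a two-colored operad $\KS_R$ act on the pair $(V,M)$. The map $\KS(n,1)_R\to\mathrm{Hom}(V^{\otimes n}\otimes M,M)$ is equivariant for $\Sigma_n$ and for the circle, which acts on the target by conjugation. Hence two classes
\[
\alpha\in H\big(((\KS(n,1)_R)_{h\Sigma_n})^{tS^1}\big),\qquad \phi\in H^*_{\Sigma_n}(V^{\otimes n})
\]
determine an endomorphism $\Xi(\alpha)(\phi)$ of $HH^{per}_*(\A)=H(M^{tS^1})$, said to have \emph{arity $n$}. Following \cite{Che3}, the elements of the $R((t))$-algebra generated by these endomorphisms, for all $n\geq0$, are called \emph{Kontsevich-Soibelman operations}.

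\subsection{Main results}
If $\Fp\subset R$, the Tate cohomology of $M$ for the subgroup $C_p\subset S^1$ splits as
\begin{equation}\label{eq:split}
HH^{C_p,per}_*(\A)=HH^{per}_*(\A)\oplus\theta\cdot HH^{per}_*(\A),
\end{equation}
where $\theta$ generates $H^1(BC_p;\Fp)$. A class $\phi\in H^*_{\Sigma_p}(V^{\otimes p})$, restricted to $C_p$, acts on \eqref{eq:split} by the \emph{$p$-fold equivariant cap product} $\Pc(\phi)$ of \cite{Che2}, recalled in Section \ref{sec:capdef}. Its two components are defined by
\[
\Pc(\phi)(x)=\Pc_1(\phi)(x)+\theta\cdot\Pc_2(\phi)(x),\qquad x\in HH^{per}_*(\A).
\]

\begin{thm}[{\cite[Theorem 1.1]{Che3}}]\label{thm:main}\leavevmode
\begin{enumerate}[label=\roman*)]
\item If $\mathbb{Q}\subset R$, every Kontsevich-Soibelman operation is a scalar in $R((t))$.
\item If $\Fp\subset R$, then $\Pc_1(\phi)$ and $\Pc_2(\phi)$ are Kontsevich-Soibelman operations for every $\phi\in H^*_{\Sigma_p}(V^{\otimes p})$.
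\item Let $\Fp\subset R$. Suppose that for all $l,k_1,\dots,k_l\geq1$ the map
\[
(V^{\otimes k_1})^{h\Sigma_{k_1}}\otimes\cdots\otimes(V^{\otimes k_l})^{h\Sigma_{k_l}}\longrightarrow(V^{\otimes k_1+\cdots+k_l})^{h(\Sigma_{k_1}\times\cdots\times\Sigma_{k_l})}
\]
is a quasi-isomorphism, and that the K\"unneth formula holds for its source. Then the operations in ii) generate the algebra of Kontsevich-Soibelman operations.
\end{enumerate}
\end{thm}

The prime $p=2$ is included. Of the hypothesis in iii) we use only the following consequence:
\begin{equation}\label{eq:kunneth}
H^*_{\Sigma_n}(V^{\otimes n})\otimes H^*_{\Sigma_p}(V^{\otimes p})\longrightarrow H^*_{\Sigma_n\times\Sigma_p}(V^{\otimes n+p})\quad\text{is onto whenever } p\mid n.
\end{equation}

\subsection{Methods of proof}
As in \cite{Che3}, we localize to the $C_p$-fixed points of the operad, identify these with $p$-fold covers, and decompose the resulting classes under composition. In \cite{Che3} this is done for little disks on a cylinder. Transporting the result to $\KS$ requires an equivariant equivalence of operads, built from flows of meromorphic differentials \cite{Sal1}, a two-colored Fulton-MacPherson compactification and the $W$-construction. The homology is taken from Cohen \cite{Coh} and Rossi \cite{Ros}, and the cap product is identified by following a class through the equivalence. We replace these steps by two arguments.

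\textbf{Forgetting the base lobe.} We regard a cactus as a tuple of monotone maps of the circle, so that operadic composition is composition of maps. The required homology generators then follow from the Leray-Hirsch theorem for the map that forgets one lobe (Proposition \ref{prop:gen}). Taking $p$-fold covers visibly respects composition (Lemma \ref{lem:Fr}).

\textbf{Rigidity in arity $p$.} Up to rotations, just one cactus with $p$ lobes on its base has the symmetry of the cap product. By localization, the cap product must be a scalar multiple of the operation of this cactus. The case $\A=R$ shows that the scalar is a unit (Proposition \ref{prop:arityp}).

\subsection{Relation to earlier work}
The outline just described, including the vertical and horizontal decompositions in Proposition \ref{prop:reduce}, is Chen's. The description of fixed configurations as $p$-fold covers appears in \cite{Ros}, and for the operad on a cylinder also in \cite{Rez}. Cacti as monotone maps go back to McClure-Smith \cite{MS} and Salvatore \cite{Sal2}, and the two-colored version is in \cite[Section 4.2]{Che3}; we prove what we need of it. Our notation for formulas is adapted from Batanin-Berger \cite{BB}. The fibers of the forgetful map were described by Kaufmann \cite[Section 3.3]{Kau}, and Proposition \ref{prop:gen} is a cactus version of the classical argument with the Fadell-Neuwirth fibration \cite{FN}. In \cite{Che4}, a $p$-curvature operator is likewise realized in arity $p$ and then identified with a cap product operation up to a constant. We do not reprove the comparison with little disks or the results of \cite{Che3} on the Getzler-Gauss-Manin connection.

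\subsection*{Organization}
Section 2 recalls the definitions. Section 3 treats cacti and their homology. Section 4 settles characteristic $0$ and reduces characteristic $p$ to arity $p$. Section 5 deals with arity $p$ and completes the proof. The appendix proves the facts about circle actions that we use.

\section{Hochschild invariants and Kontsevich-Soibelman operations}
Complexes are $R$-linear and have the same kind of grading as $\A$. Group actions on complexes, and maps of dg operads, are understood in the derived $\infty$-category. Chains $C_*(-)$ and homology $H_*(-)$ have coefficients in $R$ unless stated otherwise, and $H(N)$ is the total cohomology of a complex $N$. We put $S^1=\mathbb{R}/\mathbb{Z}$ and $C_p=\frac1p\mathbb{Z}/\mathbb{Z}$.

\subsection{The operad}
We restate the definition in \cite[Sections 4.1 and 4.2]{Che3}, writing a cactus with spines as a word.

\begin{mydef}
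A \emph{cyclic formula} of arity $n$ is a cyclic word made of \emph{letters} $a_0,\dots,a_r$, each occurring once and in this cyclic order, and of $m_i+1$ \emph{separators} of color $i$ for $0\leq i\leq n$. Separators of two different colors may not alternate as $i,j,i,j$, and one separator of color $0$ is marked. A \emph{linear formula} of arity $l$ is a linear word of the same kind, with letters $a_1,\dots,a_r$, colors $1,\dots,l$, and no mark.
\end{mydef}

A formula is read as an operation on cochains $\varphi_i$ of length $m_i$. The separators of color $i\geq1$ stand for ``$\varphi_i($'', the commas, and ``$)$''. Those of color $0$ are tensor signs, and the mark shows where the tensor starts. An empty product is $1$. For example, $\underline{0}\,1\,a_2\,1\,a_0\,0\,a_1$ reads $\varphi_1(a_2)a_0\otimes a_1$.

Cyclic formulas form a set $F_n(r;m_1,\dots,m_n;m_0)$ that is cocyclic in $r$, simplicial in $m_1,\dots,m_n$ and cyclic in $m_0$. Faces erase a separator, degeneracies double one, the cyclic operator moves the mark, and the cocyclic structure substitutes products for letters. To compose at color $i$, one cuts the second formula at its letters into $m_i+1$ strings, and puts these in place of the separators of color $i$ in the first. The second formula is cyclic if $i=0$ and linear otherwise.

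Let $\Delta^r$ be the space of $r$ weakly ordered points in $[0,1]$, and $\Lambda^r$ the space of $r+1$ weakly cyclically ordered points in $S^1$. Realizing $F_n$ against $\Delta^{m_1}\times\cdots\times\Delta^{m_n}\times\Lambda^{m_0}$ gives a cocyclic space $|F_n(\bullet)|$, and
\begin{equation}\label{eq:KS}
\KS(n,1)_R=\mathrm{Tot}\,C_*|F_n(\bullet)|\simeq\mathrm{RHom}_\Lambda\big(C_*\Lambda^\bullet,\,C_*|F_n(\bullet)|\big).
\end{equation}
Linear formulas give $\KS(l,0)_R$ in the same way. Evaluating formulas defines the action on $(V,M)$. The torus $T=S^1\times S^1$ acts on \eqref{eq:KS} by rotating the source $\Lambda^\bullet$ and the factor $\Lambda^{m_0}$. This corresponds to pre- and post-composition with the rotations of $M$. Unless stated otherwise, $S^1$ acts by \emph{conjugation}.

\subsection{The operations}
A class $\phi\in H^*_{\Sigma_n}(V^{\otimes n})$ gives an $S^1$-equivariant pairing $(\KS(n,1)_R)_{h\Sigma_n}\otimes M\to M$. Applying $(-)^{tS^1}$ defines $\Xi(\alpha)(\phi)$. Applying $(-)^{tC_p}$ defines endomorphisms $\Xi^p(\alpha)(\phi)$ of $HH^{C_p,per}_*(\A)$, which we call \emph{$C_p$-operations}.

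Let $\Fp\subset R$. By Lemma \ref{lem:circle}, every $C_p$-Tate class of an $S^1$-complex is uniquely $\alpha_1+\theta\alpha_2$, where the \emph{components} $\alpha_1,\alpha_2$ are $S^1$-Tate classes. Restriction to $C_p$ respects pairings, so
\begin{equation}\label{eq:comp}
\Xi^p(\alpha_1+\theta\alpha_2)(\phi)=\Xi(\alpha_1)(\phi)+\theta\,\Xi(\alpha_2)(\phi).
\end{equation}
Here and below, endomorphisms of $HH^{per}_*(\A)$ are extended $\theta$-linearly to \eqref{eq:split}, with Koszul signs.

\subsection{The $p$-fold equivariant cap product}\label{sec:capdef}
For a cyclic complex $E$, let ${}_pCC_*(E)$ be the total complex of the $p$-fold simplicial object $(r_1,\dots,r_p)\mapsto E_{r_1+\cdots+r_p+p-1}$. The group $C_p$ permutes the $p$ blocks. There is a $C_p$-equivariant equivalence
\begin{equation}\label{eq:subdiv}
{}_pCC_*(E)\simeq CC_*(E),\qquad\text{natural in }E,
\end{equation}
corresponding to the division of the circle into $p$ arcs \cite[Theorem 3.20, Lemma 5.2]{Che1}. It enters the statement of Theorem \ref{thm:main}, since the cap product is defined on the left side. Any natural equivariant equivalence would serve for our proof.

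A generator of ${}_pCC_*(\A)$ has distinguished entries $\mathbf{a}^i$, $i\in\mathbb{Z}/p$. The cap product with $\varphi_1\otimes\cdots\otimes\varphi_p$ makes the following replacement in all blocks at once, with Koszul signs:
\begin{equation}\label{eq:cap}
\mathbf{a}^i\otimes a_1\otimes\cdots\otimes a_r\otimes\mathbf{a}^{i+1}\ \longmapsto\ \sum_{j=0}^r\pm\,\mathbf{a}^i\otimes a_1\otimes\cdots\otimes a_j\otimes\varphi_{i+1}(a_{j+1},\dots,a_r)\,\mathbf{a}^{i+1}.
\end{equation}
This is a $C_p$-equivariant chain map $V^{\otimes p}\otimes{}_pCC_*(\A)\to{}_pCC_*(\A)$, and it induces $\Pc$.

\section{Cacti}
\subsection{Cacti as monotone maps}
Call $f:S^1\to S^1$ \emph{monotone} if it is continuous, weakly increasing and of degree $1$. Its \emph{support} is the set of points at which it is not locally constant. Two monotone maps $f,f'$ are \emph{unlinked} if $S^1$ is the union of two closed arcs, with $f$ constant on one and $f'$ constant on the other. The fibers of $f$ are points or arcs, so this is the same as $f$ being constant on the support of $f'$.

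A \emph{cactus} is a tuple $g=(g_i)$ of pairwise unlinked monotone maps, called its \emph{lobes}. Cutting $S^1$ at the ends of the arcs above gives finitely many intervals. At most one lobe moves on each, and two lobes never alternate as $i,j,i,j$. Let $\omega_{ij}(g)$ be the value of $g_i$ on the support of $g_j$. It is continuous in the uniform topology, since $\exp(2\pi\sqrt{-1}\,\omega_{ij})=\int\exp(2\pi\sqrt{-1}\,g_i)\,dg_j$.

\begin{mydef}
$P_l$ is the space of cacti $(g_1,\dots,g_l)$ with all $g_i(0)=0$. $K_n$ is the space of cacti $(g_0,\dots,g_n)$ with $\omega_{i0}=0$ for all $i\geq1$, and $g_0$ is called the \emph{base lobe}. The composite $g\circ_ih$ replaces $g_i$ by the maps $h_jg_i$. Here $h\in P_l$ if $i\geq1$, and $h\in K_l$ if $i=0$.
\end{mydef}

The support of $h_jg_i$ lies in that of $g_i$, and $g_i$ maps it into that of $h_j$. So composites are again cacti of the right kind, and $(P,K)$ is a two-colored operad. The torus acts on $K_n$ by
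\[
(\vartheta,\vartheta')\cdot g=\big(g_0(z-\vartheta)+\vartheta',\ g_1(z-\vartheta),\dots,g_n(z-\vartheta)\big).
\]
Conjugation is the case $\vartheta=\vartheta'$, and it commutes with composition. The symmetric groups act freely, because the lobes of a cactus are distinct. Put $U_n=K_n/\Sigma_n$.

A cactus with $N$ lobes has \emph{constant speed} if $\sum\hat g_i(z)-Nz$ is constant, where hats denote lifts to $\mathbb{R}$. We mark the constant speed subspaces with a bar. Every cactus is uniquely $x\circ u$, where $x$ has constant speed and $u=\frac1N\sum(\hat g_i-\hat g_i(0))\in P_1$. As $x$ is $N$-Lipschitz, it depends continuously on $g$. Thus
\[
P_l\cong\bar P_l\times P_1,\qquad K_n\cong\bar K_n\times P_1,
\]
and $P_1$ is convex. The spaces $\bar P_l$ and $\bar K_n$ are compact polyhedra, with the lengths of the intervals, and $g_0(0)$ for $\bar K_n$, as coordinates. The group $\Sigma_n\times T$ preserves $\bar K_n$, and each of its elements acts piecewise linearly. Hence $\bar K_n$ has a finite triangulation invariant under $\Sigma_n\times C_p$.

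\subsection{From cacti to formulas}
\begin{prop}\label{prop:model}
There is a map of two-colored operads $C_*(P,K)\to\KS_R$ such that $C_*(K_n)\to\KS(n,1)_R$ is a $\Sigma_n\times T$-equivariant quasi-isomorphism.
\end{prop}
\begin{proof}
By the definition of realization, a point of $|F_n(r)|$ is a word in which each separator carries an arc of $S^1$. The arcs of each color are consecutive and go once around the circle, starting from $0$ for the colors $i\geq1$. A separator whose arc has length zero may be erased, and adjacent separators of the same color may be merged.

Given $g\in K_n$ and $\mathbf{z}\in\Lambda^r$, travel once around $S^1$. Write $a_j$ on passing $z_j$. Whenever $g_i$ traces an arc, write a separator of color $i$ carrying that arc. This gives a point $w(g,\mathbf{z})\in|F_n(r)|$.

The restriction of $w$ to constant speed cacti and $z_0=0$ is a bijection
\begin{equation}\label{eq:homeo}
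\bar K_n\times\Delta^r\longrightarrow|F_n(r)|.
\end{equation}
Its inverse runs through the arcs of a word at constant speed, starting from $a_0$. The inverse is continuous on each of the finitely many nondegenerate cells, so \eqref{eq:homeo} is a homeomorphism. Since $w(x\circ u,\mathbf{z})=w(x,u(\mathbf{z}))$ for every monotone $u$, the map $w$ is continuous everywhere. By construction it is cocyclic in $r$ and $\Sigma_n\times T$-equivariant. The same definition on $[0,1]$ applies to $P_l$ and linear formulas.

Suppose a separator of color $i$ in $w(g,\mathbf{z})$ carries the arc $I$. Composing with $w(h,-)$ replaces it by the string that $h$ traces on $I$. This is the string that the maps $h_jg_i$ trace while $g_i$ runs over $I$, so the composite is $w(g\circ_ih,\mathbf{z})$. Therefore $w$ is an equivariant map from $(P,K)$ to the operad of cosimplicial and cocyclic maps from $\Delta^\bullet$ and $\Lambda^\bullet$ to realizations of formulas.

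That operad and $\KS_R$ are given by the same coendomorphism construction \cite[Section 1]{BB}, in spaces and in complexes respectively: one feeds a map into a factor $\Delta^\bullet$ or $\Lambda^\bullet$ of the target of another, and then substitutes formulas. This involves only products and realizations, and the realizations are homotopy colimits. The functor $C_*$ is symmetric monoidal and preserves homotopy colimits, so it induces an equivariant map of operads to $\KS_R$.

Finally, \eqref{eq:homeo} identifies $C_*|F_n(\bullet)|$ with the constant cosimplicial complex $C_*(\bar K_n)$, up to quasi-isomorphism. So $C_*(\bar K_n)\to\KS(n,1)_R$ is a quasi-isomorphism, and $\bar K_n\simeq K_n$.
\end{proof}

From now on we identify $(\KS(n,1)_R)_{h\Sigma_n}$ with $C_*(U_n)$. The space $\bar K_0=S^1$ consists of the rotations, and conjugation acts trivially on it. Its point class acts as the identity. Its fundamental class acts as zero, by Lemma \ref{lem:circle} c). Hence, for both $\Xi$ and $\Xi^p$,
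\begin{equation}\label{eq:B}
\text{operations of arity $0$ are scalars, and classes of the form $\alpha\circ_0[S^1]$ act as zero.}
\end{equation}

\subsection{Forgetting the base lobe}
Let $K_k^\circ\subset K_k$ and $U_k^\circ\subset U_k$ be defined by $g_0(0)=0$. Let $\iota=(\iota_0,\iota_1)\in K_1^\circ$ be the constant speed cactus that traverses its base lobe on $[0,\frac12]$ and its other lobe on $[\frac12,1]$.

\begin{prop}\label{prop:gen}
For $k\geq1$, the group $H_*(U_k^\circ;\Fp)$ is spanned by the images of
\[
\iota\circ_1-:\ P_k/\Sigma_k\longrightarrow U_k^\circ\qquad\text{and}\qquad\circ_0:\ U_{k-1}^\circ\times U_1^\circ\longrightarrow U_k^\circ .
\]
\end{prop}

We use the following form of the Leray-Hirsch theorem, in \v{C}ech cohomology over $\Fp$. \emph{If $\pi:Y\to Z$ is a map of compact Hausdorff spaces, and finitely many classes on $Y$ restrict to a basis on every fiber, then they form a basis of $H^*(Y)$ over $H^*(Z)$.} Indeed, the classes define a map from a sum of shifted constant sheaves to $R\pi_*\Fp$. By proper base change \cite{Bre} it is an isomorphism on stalks.

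\begin{proof}
All coefficients are $\Fp$. Replacing each $g_i$ by $g_i-g_i(0)$ identifies $K_k^\circ$ with $P_{k+1}$, with lobes labeled $0,\dots,k$. The inverse subtracts $\omega_{i0}$ for $i\geq1$. This identification respects the two maps in the statement. Let $\pi:P_{k+1}\to P_k$ forget lobe $0$. Write $\omega_i$ both for the map $\omega_{i0}:P_{k+1}\to S^1$ and for its class in $H^1$.

We claim that $1,\omega_1,\dots,\omega_k$ is a basis of $H^*(P_{k+1})$ over $H^*(P_k)$. It suffices to treat $\pi:\bar P_{k+1}\to\bar P_k$, which forgets lobe $0$ and reparametrizes. A point of the fiber over $x$ is obtained by interrupting $x$ at finitely many times in $[0,1]$ to run along lobe $0$. It is thus a finitely supported probability measure on $[0,1]$. Being unlinked means that $x$ takes a single value on the support of the measure, and this value is $(\omega_1,\dots,\omega_k)$. So $(\omega_1,\dots,\omega_k)$ maps $\pi^{-1}(x)$ onto the graph $\Gamma=x(S^1)\subset(S^1)^k$. The fiber over $y\in\Gamma$ is the simplex on the finite set $\{z\in[0,1]:x(z)=y\}$. By Leray-Hirsch for the single class $1$, we get $H^*(\pi^{-1}(x))=H^*(\Gamma)$.

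The graph $\Gamma$ is a union of $k$ circles, one parallel to each coordinate axis. Since lobes do not alternate, some lobe is traversed without interruption, and its circle meets the union of the others in one point. By induction, $1$ and the $k$ coordinate classes form a basis of $H^*(\Gamma)$. The claim now follows from Leray-Hirsch.

By the case $k=1$ there is a $1$-cycle $\ell$ in $P_2$ on which $\omega_1$ takes the value $1$. Define $s:P_k\to P_{k+1}$ by $s(x)=\iota\circ_1x$. For $1\leq i\leq k$ define $\gamma_i:P_k\times P_2\to P_{k+1}$ by $\gamma_i(x,h)=x\circ_ih$, giving the lobes $h_0x_i$ and $h_1x_i$ the labels $0$ and $i$. As $P_1$ is convex, $\pi s$ is homotopic to the identity and $\pi\gamma_i$ to the first projection. Moreover,
\[
\omega_js=0,\qquad\omega_i\gamma_i(x,h)=\omega_1(h),\qquad\omega_j\gamma_i(x,h)=\omega_{ji}(x)\quad(j\neq i).
\]
So for $b=\pi^*b_0+\sum_j\pi^*b_j\cup\omega_j$ we have $s^*b=b_0$, and the slant product of $\gamma_i^*b$ with $\ell$ is $\pm b_i$. By the claim, the $\Sigma_k$-equivariant chain map
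\[
\big(s_*,\ \gamma_{i*}(-\times\ell)\big):\ C_*(P_k)\oplus\bigoplus_{i=1}^kC_*(P_k)[1]\longrightarrow C_*(P_{k+1})
\]
is a quasi-isomorphism. Take homotopy orbits. The first summand gives the first map in the statement. The other summands together give $C_*(P_k/\Sigma_{k-1})[1]=C_*(U^\circ_{k-1})[1]$, with lobe $k$ as base lobe, mapping by $-\circ_0\ell$.
\end{proof}

\section{Classification of Kontsevich-Soibelman operations}
\subsection{Case I: $\mathbb{Q}\subset R$}
\begin{lemma}\label{lem:torsion}
Over any ring $R$, the group $H(C_*(U_n)^{tS^1})$ is killed by $n$.
\end{lemma}
\begin{proof}
The map $\nu=\sum_{i=1}^n\omega_{0i}:U_n\to S^1$ satisfies $\nu(\vartheta\cdot g)=\nu(g)+n\vartheta$. It therefore trivializes the equivariant line bundle of weight $n$ on $U_n$, so $nt=0$ in $H^2_{S^1}(U_n)$. The class $t$ acts on $H(C_*(U_n)^{hS^1})$ by cap product with its image in this ring. Now invert $t$.
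\end{proof}

If $\mathbb{Q}\subset R$, all operations of positive arity vanish. With \eqref{eq:B}, this proves Theorem \ref{thm:main} i).

\subsection{Case II: $\Fp\subset R$}
\textbf{Step II.1. The fixed points.} Let $q(z)=pz$. A monotone map $f$ has $p$ monotone \emph{lifts} $\tilde f$ with $q\tilde f=fq$, and they commute with translation by $C_p$. For $a\in\mathbb{Z}/p$, let $\kappa_a$ be the monotone map that equals $q$ on $[\frac ap,\frac{a+1}p]$ and $0$ elsewhere. The \emph{$p$-fold cover} of $g\in U_k^\circ$ is
\[
\Fr(g)=\big(\tilde g_0;\ \kappa_a\tilde g_i\ \text{ for }1\leq i\leq k,\ a\in\mathbb{Z}/p\big),\qquad\text{where }\tilde g_0(0)=0.
\]
Changing the lift $\tilde g_i$ only permutes the lobes. In pictures, we unwind the base lobe $p$ times, and everything attached to it is repeated $p$ times.

\begin{lemma}\label{lem:Fr}
The map $(g,\rho)\mapsto\Fr(g)\circ_0\rho$ is a homeomorphism $U_k^\circ\times S^1\to U_{pk}^{C_p}$. Moreover,
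\begin{equation}\label{eq:Fr}
\Fr(g\circ_0h)=\Fr(g)\circ_0\Fr(h),\qquad\Fr(\iota\circ_1x)=\Fr(\iota)\circ(x,\dots,x).
\end{equation}
\end{lemma}
\begin{proof}
For monotone $f$, let $J(f)$ be the open arc where $f\neq0$. A tuple of monotone maps lies in $K_n$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $g_0$ is constant on $J(g_i)$ for each $i\geq1$;
\item for distinct $i,j\geq1$, either $J(g_i)$ and $J(g_j)$ are disjoint, or one of $g_i,g_j$ is a nonzero constant on the arc of the other.
\end{enumerate}
Indeed, (a) says that $g_i$ vanishes on the support of $g_0$, and (b) implies that $g_i,g_j$ are unlinked. Conversely, let $S^1=I\cup I'$, with $g_i$ constant on $I$ and $g_j$ constant on $I'$. Both maps vanish at a point of the support of $g_0$, which lies in $I$, say. Then $J(g_i)\subset I'$, which gives (b).

The arcs $J(\kappa_a\tilde g_i)$ are the $p$ components of $q^{-1}J(g_i)$, and $\kappa_a\tilde g_i=g_iq$ on its arc. So (a) and (b) pass from $g$ to $\Fr(g)$. Conjugation by $1/p$ fixes $\tilde g_0$ and shifts $a$, so $\Fr(g)$ is a fixed point.

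Conversely, let $G\in U_{pk}^{C_p}$. Then $G_0$ commutes with $C_p$, and translation permutes the other lobes. The map $G_0$ takes $p$ different constant values on the translates of $J(G_i)$, so
\begin{equation}\label{eq:disjoint}
\text{the $p$ translates of each arc $J(G_i)$ are pairwise disjoint.}
\end{equation}
In particular these lobes form $k$ free orbits $\mathcal{O}$. Composing with a unique rotation, we may assume that $G_0(0)=0$. Define $g_0q=qG_0$ and $g_{\mathcal{O}}q=\sum_{i\in\mathcal{O}}G_i$. By \eqref{eq:disjoint}, $q$ maps $J(G_i)$ bijectively to $J(g_{\mathcal{O}})$, and $g_{\mathcal{O}}q=G_i$ there. So (a) and (b) pass from $G$ to $g$, and $G\mapsto g$ is a continuous inverse of $\Fr$.

The first identity in \eqref{eq:Fr} holds because $\tilde h_j\tilde g_0$ is a lift of $h_jg_0$. The second holds because $\kappa_a\tilde x_j=x_j\kappa_a$ for the lift with $\tilde x_j(0)=0$.
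\end{proof}

\textbf{Step II.2. Reduction to arity $p$.}

\begin{prop}\label{prop:reduce}
Assume \eqref{eq:kunneth}. Then every $C_p$-operation lies in the $R((t,\theta))$-algebra generated by the $C_p$-operations of arity $p$.
\end{prop}
\begin{proof}
Consider $\Xi^p(\alpha)(\phi)$ of arity $n$, and use induction on $n$. If $n=0$ it is a scalar. If $p\nmid n$ it is zero, by Lemma \ref{lem:torsion} and \eqref{eq:comp}. So let $n=pk$ with $k\geq2$.

Apply localization (Lemma \ref{lem:loc}) to the finite complex $\bar U_n\simeq U_n$. It shows that $H(C_*(U_n)^{tC_p})$ is spanned over $R((t,\theta))$ by classes from $H_*(\bar U_n^{C_p};\Fp)$, and hence by classes from $H_*(U_n^{C_p};\Fp)$. By Lemma \ref{lem:Fr} and \eqref{eq:B}, we may assume that $\alpha$ comes from $H_*(U_k^\circ;\Fp)$ through $\Fr$. Proposition \ref{prop:gen} and \eqref{eq:Fr} leave two cases.

\emph{Vertical case:} $\alpha=\alpha'\circ_0\alpha''$, with arities $n-p$ and $p$. By \eqref{eq:kunneth}, the restriction of $\phi$ to $\Sigma_{n-p}\times\Sigma_p$ is a finite sum $\sum\phi'\times\phi''$. Since the operad acts,
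\[
\Xi^p(\alpha)(\phi)=\sum\pm\,\Xi^p(\alpha'')(\phi'')\circ\Xi^p(\alpha')(\phi'),
\]
and the induction hypothesis applies.

\emph{Horizontal case:} $\alpha$ is the image of $[\Fr(\iota)]\times\beta$, with $\beta\in H_*(P_k/\Sigma_k)$, under the $S^1$-equivariant map
\[
U_p\times P_k/\Sigma_k\longrightarrow U_{pk},\qquad(g,x)\longmapsto g\circ(x,\dots,x).
\]
Letting the same $x\in P_k$ act on each of $p$ groups of $k$ cochains gives a $\Sigma_p\times\Sigma_k$-equivariant map
\[
C_*(P_k)\otimes V^{\otimes pk}\longrightarrow C_*(P_k)^{\otimes p}\otimes(V^{\otimes k})^{\otimes p}\longrightarrow V^{\otimes p}.
\]
Here $\Sigma_p$ acts trivially on $P_k$, and $\Sigma_k$ acts trivially on $V^{\otimes p}$. Insert the restriction of $\phi$ and take $\Sigma_k$-orbits. The result is a $\Sigma_p$-equivariant map $C_*(P_k/\Sigma_k)\to V^{\otimes p}$ whose source has the trivial action. It sends $\beta$ to a class $\psi\in H^*_{\Sigma_p}(V^{\otimes p})$. Associativity of the operad action gives $\Xi^p(\alpha)(\phi)=\pm\,\Xi^p([\Fr(\iota)])(\psi)$, which has arity $p$.
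\end{proof}

\section{Arity $p$ and equivariant cap products}
Throughout this section $\Fp\subset R$. Let $D\subset\Sigma_p\times S^1$ be the copy of $C_p$ that rotates the blocks in \eqref{eq:cap} and permutes $\varphi_1,\dots,\varphi_p$ accordingly.

\subsection{The cap product is a $C_p$-operation}
\begin{lemma}\label{lem:c}
There is a class $c\in H^0(\KS(p,1)_R^{hD})$, independent of $\A$, whose image $\bar c\in H^0(C_*(U_p)^{tC_p})$ satisfies $\Pc(\phi)=\Xi^p(\bar c)(\phi)$ for all $\phi\in H^*_{\Sigma_p}(V^{\otimes p})$.
\end{lemma}
\begin{proof}
Applying ${}_pCC_*$ to the representable cyclic modules gives a cocyclic complex $L^\bullet$ with ${}_pCC_*(E)=E\otimes_\Lambda L^\bullet$. By \eqref{eq:subdiv}, there is a $C_p$-equivariant equivalence $L^\bullet\simeq C_*\Lambda^\bullet$. Make this replacement for both copies of $\Lambda^\bullet$ in \eqref{eq:KS}. By the Yoneda lemma, $\KS(p,1)_R$ becomes the total complex of formulas whose input and output are divided into $p$ blocks, acting on ${}_pCC_*(\A)$ by evaluation.

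The cap product is a cocycle in this complex. To see this, number the gaps between the letters of one block by $0,\dots,r$. The $j$-th term of \eqref{eq:cap} puts separators of color $0$ in the gaps $0,\dots,j$, followed by separators of color $i+1$ in the gaps $j,\dots,r$. So the block is the Alexander-Whitney sum $\sum_j\pm[0,\dots,j]\otimes[j,\dots,r]$. Faces erase an entry and cofaces skip a gap, so the cocycle condition for the block is the usual statement that the Alexander-Whitney map is a chain map. The cap product is the $p$-th tensor power of this degree $0$ cocycle, and $D$ permutes the factors. It therefore defines a class $c$.

Evaluation at $\phi$ factors equivariantly through $\KS(p,1)_R\to(\KS(p,1)_R)_{h\Sigma_p}$. Restricting the equivariance from $\Sigma_p\times S^1$ to $D$ gives $\Pc(\phi)=\Xi^p(\bar c)(\phi)$.
\end{proof}

\subsection{Rigidity}
\begin{prop}\label{prop:arityp}
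Every $C_p$-operation $\Xi^p(\alpha)(\phi)$ of arity $p$ is an $R((t,\theta))$-linear combination of $\Pc_1(\phi)$ and $\Pc_2(\phi)$.
\end{prop}
\begin{proof}
Let $G\in\bar K_p^D$. By \eqref{eq:disjoint}, the arcs $J(G_i)$ are the disjoint translates of $J(G_1)$. Since the speed is constant, $G_i$ has slope $p+1$ on $J(G_i)$, and $G_0$ has slope $p+1$ between these arcs. So $G$ is determined by the position of $J(G_1)$ and the value of $G_0$ on it, and both are arbitrary. Thus $\bar K_p^D$ is a single free $T$-orbit.

Fix a point $e$ in it. Let $O\cong S^1/C_p$ be the conjugation orbit of $e$ in $\bar U_p$. Every point of $\bar U_p^{C_p}$ can be labeled so as to lie in $\bar K_p^D$. In the coordinates $(\vartheta\cdot e)\circ_0\rho$, the quotient map is therefore
\begin{equation}\label{eq:cover}
\bar K_p^D=S^1\times S^1\longrightarrow O\times S^1=\bar U_p^{C_p},
\end{equation}
of degree $p$ on the first factor and the identity on the second.

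By localization for $D$, the Tate class of $c$ is an $R((t,\theta))$-combination of classes from $H_*(\bar K_p^D)$. Since $p=0$ in $R$, the image of \eqref{eq:cover} on homology is spanned by $[e]$ and $[e]\circ_0[S^1]$. So Lemma \ref{lem:c} and \eqref{eq:B} give
\begin{equation}\label{eq:lambda}
\Pc(\phi)=\lambda\cdot\Xi^p([e])(\phi).
\end{equation}
The scalar $\lambda$ is independent of $\A$ and $\phi$. It has degree $0$, so it lies in $R((t))$. For $\A=R$ and $\phi=1^{\otimes p}$, the left side of \eqref{eq:lambda} is the identity of $R((t,\theta))$. Hence $\lambda$ is a unit. By \eqref{eq:comp}, the two components of $[e]$ act as $\lambda^{-1}\Pc_1(\phi)$ and $\lambda^{-1}\Pc_2(\phi)$.

Now let $\alpha$ be arbitrary. By localization for $C_p$ and \eqref{eq:B}, we may assume that $\alpha$ comes from $H(C_*(O)^{tC_p})$. By Lemma \ref{lem:circle} a) and b), this group is spanned over $R((t,\theta))$ by the two components of $[e]$.
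\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part i) was proved in Section 4.1. For ii), write $\bar c=\bar c_1+\theta\bar c_2$. Lemma \ref{lem:c} and \eqref{eq:comp} give $\Pc_i(\phi)=\Xi(\bar c_i)(\phi)$ for $i=1,2$.

For iii), let $\mathcal{S}$ be the $R((t))$-algebra generated by all $\Pc_1(\phi)$ and $\Pc_2(\phi)$. Since $\theta^2\in R((t))$, the endomorphisms $\mathcal{S}+\theta\mathcal{S}$ of \eqref{eq:split} form an $R((t,\theta))$-algebra. It contains the $C_p$-operations of arity $p$ by Proposition \ref{prop:arityp}, and hence all $C_p$-operations by Proposition \ref{prop:reduce}. So for an $S^1$-Tate class $\alpha$ we have
\[
\Xi(\alpha)(\phi)=\Xi^p(\Res\,\alpha)(\phi)=f_1+\theta f_2\qquad\text{with }f_1,f_2\in\mathcal{S}.
\]
Comparing first components in \eqref{eq:split} gives $\Xi(\alpha)(\phi)=f_1\in\mathcal{S}$. \qed

\appendix
\section{Tate fixed points of circle actions}
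For $G=S^1$ or $C_p$ we have $N^{tG}=t^{-1}N^{hG}$, where $t$ generates $H^2(BS^1)$. We write $R((t))=H(R^{tS^1})$. When $\Fp\subset R$ we write $R((t,\theta))=H(R^{tC_p})$, in which $\theta^2=0$ for odd $p$ and $\theta^2=t$ for $p=2$. The following facts are standard; for a), compare \cite[Lemma IV.4.12]{NS}.

\begin{lemma}\label{lem:circle}
Let $N$ be a complex with an $S^1$-action. In the statements involving $C_p$, assume $\Fp\subset R$.
\begin{enumerate}[label=\alph*)]
\item The map $(x_1,x_2)\mapsto\Res\,x_1+\theta\,\Res\,x_2$ is a bijection $H(N^{tS^1})^{\oplus2}\to H(N^{tC_p})$.
\item The components of $[pt]\in H(C_*(S^1/C_p)^{tC_p})$ form an $R((t))$-basis of $H(C_*(S^1/C_p)^{tS^1})$.
\item The class $[S^1]\in H_1(S^1)$ acts as zero on $H(N^{tS^1})$ and on $H(N^{tC_p})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluation at the base point identifies $\mathrm{RHom}(C_*(S^1/C_p),N)^{hS^1}$ with $N^{hC_p}$. So the classes $1$ and $\theta$ define an $S^1$-equivariant map $C_*(S^1/C_p)\to R\oplus R[1]$ that sends $[pt]$ to $(1,\theta)$. On homology it is given by the pullbacks of $1$ and $\theta$ along $S^1/C_p\to BC_p$. This map is onto on $\pi_1$, so the pullbacks form a basis, and $C_*(S^1/C_p)\simeq R\oplus R[1]$ equivariantly. This proves b). Applying $\mathrm{RHom}(-,N)^{hS^1}$ and inverting $t$ proves a).

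For c), the action of $S^1$ on $N^{hG}$ factors through $S^1/G$. The map $H_1(S^1)\to H_1(S^1/G)$ is zero, both for $G=S^1$ and, in characteristic $p$, for $G=C_p$.
\end{proof}

\begin{lemma}[Localization]\label{lem:loc}
Let $\Fp\subset R$ and let $Y$ be a finite $C_p$-CW complex. The inclusion of the fixed points induces an isomorphism
\[
H_*(Y^{C_p};\Fp)\otimes_{\Fp}R((t,\theta))\cong H(C_*(Y)^{tC_p}).
\]
\end{lemma}
\begin{proof}
The cellular chains of the pair $(Y,Y^{C_p})$ form a finite complex of free $R[C_p]$-modules, on which the Tate construction vanishes. The action on $Y^{C_p}$ is trivial.
\end{proof}

\end{document}
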